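\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\hL}{\mathsf L}
\newcommand{\hR}{\mathsf R}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Polytopes for flat $\Sp(m)$- and $\Spin(2m+1)$-connections]{Polytopes for the volumes of moduli spaces of flat $\Sp(m)$- and $\Spin(2m+1)$-connections}
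\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $G=\Sp(m)$ and $G=\Spin(2m+1)$, we write the volume of the moduli space of flat $G$-connections on a compact oriented surface, with prescribed conjugacy classes along the boundary, as a finite sum of volumes of explicit polytopes. In arbitrary rank, such subtraction-free formulas were known only in type $A$. The polytopes consist of symmetric positive tropical Pl\"ucker vectors satisfying a Lipschitz condition. As a consequence, we obtain a positive formula for the law of the product of two conjugacy classes in these groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group. The flat $G$-connections on a compact oriented surface whose boundary holonomies lie in given conjugacy classes form, up to gauge transformations, a symplectic space \cite{AB}. Witten \cite{Wit} computed its volume as a series over the irreducible characters of $G$; see \cite{Liu,MW} for proofs. When the surface has a boundary, the terms of this series oscillate, and even the sign of the sum cannot be read from them. One would like a formula without cancellations. For the additive version of the problem, in which conjugacy classes are replaced by adjoint orbits, such formulas come from the honeycombs of Knutson and Tao \cite{KT} for $\mathrm U(n)$, and from the polytopes of Berenstein and Zelevinsky \cite{BZ} for every $G$.

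The multiplicative problem has been solved in type $A$. Starting from the puzzle rule of \cite{BKPT}, Fran\c cois and Tarrago \cite{FT} treated $\mathrm U(n)$ on the three-holed sphere, and pointed out that the question is open for general compact groups. Fran\c cois, Garc\'ia-Zelada, L\'evy and Tarrago \cite{FGLT} then wrote the volume, for $\mathrm U(n)$, any surface and regular classes, as a sum of volumes of polytopes of coloured honeycombs. Very recently, Fei \cite{Fei} showed that the dimensions of conformal blocks of $\mathrm{SL}_n$, in any genus, count the lattice points of a single convex polytope. These works rely on the quantum cohomology of Grassmannians or on a Laurent phenomenon structure for $\mathrm{SL}_n$. To our knowledge, no formula of this kind was available for another infinite family of groups.

In this paper we treat the types $B$ and $C$. Let $G$ be $\Sp(m)$ or $\Spin(2m+1)$, and let $M_{g,p}(\theta^1,\dots,\theta^p)$ be the moduli space for a surface of genus $g$ with $p$ boundary components. Informally, Theorem \ref{th:main} states that
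$$\Vol\left[M_{g,p}(\theta^1,\dots,\theta^p)\right]=c_{G,g,p}\sum_{\bA}\Vol\left[P_{\bA}(\theta^1,\dots,\theta^p)\right],$$
where the sum is finite and the $P_\bA$ are explicit polytopes. For the three-holed sphere with holonomies $U,U',U''$, they are obtained as follows. Let $n$ be the dimension of the vector representation, and place the $2n$ eigenvalues of $U\oplus(-U')$ on the circle. Consider the functions on $n$-element subsets of these points which satisfy the positive tropical Pl\"ucker relations, are invariant under complementation and complex conjugation, and are $\frac12$-Lipschitz. The spectrum of $U''$ prescribes their values on arcs. These functions form a polyhedral complex, and an integrality condition selects the cells which contribute.

As in \cite{FT}, we obtain the volume as a limit of numbers of lattice points. The main task is to show that these numbers are given by a sum of Verlinde type. Following the strategy of \cite{KTW}, we prove bijectively that they intertwine Pieri-type operators. The bijection is the tropicalization of a refactorization of periodic difference operators. It is a form of the geometric $R$-matrix \cite{LP,Fri}, and it preserves a potential in the sense of \cite{BK}. The new ingredient is that this bijection commutes with two involutions whose common fixed points produce the three-point function in types $B$ and $C$. We work on a circle with a prime number of sites, where a single Pieri operator is enough to determine the count.

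Both involutions have precedents, which guided the construction. The first one is a tropical form of the duality defining the positive orthogonal Grassmannian \cite{GP}. Its fixed points play the role of the domino tableaux of \cite{CL,BKi}, and were suggested by the theory of orbit Lie algebras \cite{FSS}. The second one is a folding, as used for ordinary tensor products in \cite{HS}.

The best possible statement would give a single convex polytope for every compact simple group. We do not reach it. Our formula is a sum, as in \cite{FGLT}, and the groups $\Spin(2m)$ with $m\geqslant4$ and the exceptional groups are not covered.

\section{Notations and statement of the main result}

\subsection{Conjugacy classes and the volume function}

Fix $m\geqslant2$. To treat both families together, set
$$e=1\ \text{ if } G=\Sp(m),\qquad e=0\ \text{ if } G=\Spin(2m+1),\qquad n=2m+1-e,\qquad N=2n.$$
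We write $[i,j]$ for an interval of integers, and $\cC=\{\theta\in\R^m\mid 0\leqslant\theta_1\leqslant\dots\leqslant\theta_m\leqslant\pi\}$. Let $\exp\theta$ be the element of the maximal torus with rotation angles $\theta_j$. Every conjugacy class of $\Spin(2m+1)$ contains an element $\zeta^\eta\exp\theta$, where $\zeta$ is the non-trivial central element, $\eta\in\Z/2\Z$ and $\theta\in\cC$. The same holds in $\Sp(m)$ with $\eta=0$, and for this group we always take $\eta=0$.

For $\ast\in\{0,\frac12\}$, let $\Xi_\ast$ be the set of sequences $0<\xi_1<\dots<\xi_m$ in $\Z+\ast$. Set
$$A_\xi(\theta)=(-1)^{m(m-1)/2}\det\big(2\sin(\xi_i\theta_j)\big)_{i,j},\qquad \Pi(\xi)=\prod_i\xi_i\prod_{i<j}(\xi_j^2-\xi_i^2).$$
We write $\Xi=\Xi_{(1-e)/2}$ and denote by $\rho$ its smallest element. The irreducible characters are the quotients $A_\xi/A_\rho$, where $\xi\in\Xi_0$ for $\Sp(m)$ and $\xi\in\Xi_0\cup\Xi_{1/2}$ for $\Spin(2m+1)$. Their dimensions are $\Pi(\xi)/\Pi(\rho)$. For $\xi,\xi'$ in the same set $\Xi_\ast$,
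\begin{equation}\label{eq:orth}
\int_\cC A_\xi A_{\xi'}\,d\theta=(2\pi)^m\one_{\xi=\xi'}.
\end{equation}
Let $g,p\geqslant0$ be such that $\nu=2g+p-2\geqslant1$, and define
\begin{equation}\label{eq:Z}
S^{\ast}_{g,p}(\theta^1,\dots,\theta^p)=\sum_{\xi\in\Xi_\ast}\frac{\prod_{j=1}^pA_\xi(\theta^j)}{\Pi(\xi)^{\nu}},\qquad
Z^\eta_{g,p}=\begin{cases}S^0_{g,p}&\text{if } e=1,\\ S^{1/2}_{g,p}+(-1)^\eta S^0_{g,p}&\text{if } e=0.\end{cases}
\end{equation}
These series converge normally. Indeed, with $\xi_0=0$, the product $\Pi(\xi)$ is at least a constant times $\xi_m\prod_i(\xi_i-\xi_{i-1})\geqslant\prod_i(\xi_i-\xi_{i-1})^{1+1/m}$.

Witten's formula \cite{Wit,Liu,MW} states that, for generic boundary classes $\zeta^{\eta_j}\exp\theta^j$ with $\sum_j\eta_j=\eta$, the symplectic volume of the moduli space is $Z^\eta_{g,p}(\theta^1,\dots,\theta^p)$, up to a positive factor depending only on $G$, $g$, $p$ and the chosen invariant inner product. We call $Z^\eta_{g,p}$ the \emph{volume function}.

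\subsection{Profiles}

Let $\mathcal V$ be the real vector space of triples $(k,y,h)$, where $k\in\R$, $y\in\R^{\Z}$ and $h$ is a function on the $n$-element subsets of $\Z/N\Z$, such that
\begin{equation}\label{eq:sym}
y_{i+N}=y_i+k,\qquad y_{e-i}=-y_i,\qquad h(J^c)=h(J)=h(e-J),\qquad h([1,n])=0.
\end{equation}
We abbreviate $J\cup\{i\}$ to $Ji$.

\begin{definition}[Profile]\label{def:profile}
A \emph{profile} of level $k>0$ is an element $(k,y,h)$ of $\mathcal V$ such that:
\begin{enumerate}
\item for $|J|=n-2$ and distinct $i_1,i_2,i_3,i_4\notin J$ in cyclic order,
\begin{equation}\label{eq:three}
h(Ji_1i_3)+h(Ji_2i_4)=\max\big\{h(Ji_1i_2)+h(Ji_3i_4),\ h(Ji_1i_4)+h(Ji_2i_3)\big\};
\end{equation}
\item for $|J|=n-1$ and $i,i+1\notin J$,
\begin{equation}\label{eq:lip}
-\tfrac12(y_{i+1}-y_i)\leqslant h(J\cup\{i+1\})-h(J\cup\{i\})\leqslant\tfrac12(y_{i+1}-y_i).
\end{equation}
\end{enumerate}
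A \emph{cell} is a non-empty set of profiles obtained by prescribing which term is larger, or that there is a tie, in each maximum \eqref{eq:three}, and which of the inequalities \eqref{eq:lip} are strict.
\end{definition}

The cells are relatively open rational polyhedral cones, and they partition the set of profiles. Their slices at fixed level are bounded. To $(k,y,h)\in\mathcal V$ we attach the sequence
\begin{equation}\label{eq:x}
x_i=\tfrac12(y_i+y_{i+n})-\tfrac k4+h([i,i+n-1])-h([i+1,i+n]).
\end{equation}
By \eqref{eq:sym}, it satisfies
\begin{equation}\label{eq:xsym}
x_{i+n}=x_i+k/2,\qquad x_{e-i}=-x_i.
\end{equation}
A \emph{colouring} is a subset $S=\{s_1<\dots<s_m\}$ of $[1,2m]$. We denote its complement by $\{s'_1>\dots>s'_m\}$ and define the \emph{boundary} $\partial_S(k,y,h)=(\alpha,\beta,\gamma)$ by
$$\alpha_j=y_{s_j},\qquad \beta_j=k/2-y_{s'_j},\qquad \gamma_j=2x_j\qquad(1\leqslant j\leqslant m).$$
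We also need a shifted version $(a,b,c)$ of the boundary. Set $q=k/2+n$, $\ell_i=y_i+i-e/2$ and
\begin{equation}\label{eq:abc}
a_j=\ell_{s_j}/2,\qquad b_j=(q-\ell_{s'_j})/2,\qquad c_j=x_j+j-e/2.
\end{equation}

\begin{definition}[Integral points]
A point of $\mathcal V$ is \emph{$S$-integral} if $q\in\Z$, if $a,b,c\in(\Z+e/2)^m$, and if the numbers $h(J)+\frac12\sum_{j\in J}y_j$, for $J\subset[1,N]$ with $|J|=n$, differ from each other by integers. Its \emph{parity} is $\sum_{j=1}^m(a_j+b_j+c_j+j)\bmod 2$ if $e=0$, and is $0$ if $e=1$.
\end{definition}

\subsection{Polytopes attached to a surface}

Set $d=m^2+2m$. Let $\cA$ be the finite set of triples $A=(C,S,\eta)$, consisting of a cell, a colouring and a parity, such that:
\begin{itemize}
\item[(A1)] the linear span of $C$ contains an $S$-integral point of parity $\eta$ with $q=1$;
\item[(A2)] the slice $C\cap\{k=2\pi\}$ has dimension $d$, and its image under $\partial_S$ has dimension $3m$.
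\end{itemize}
We write $\eta(A)=\eta$. Let $\overline P_A$ be the closure of the slice in (A2), and let $Q_A=\partial_S(\overline P_A)$. The differences of the points in (A1) form a lattice of rank $d$ parallel to $\overline P_A$. We give $\overline P_A$ the Lebesgue measure for which this lattice has covolume $1$.

To avoid double counting at non-generic boundary values, we make these polytopes half-open. Fix a point $\theta^\circ$ in the interior of $\cC^3$ which lies on no hyperplane spanned by a facet of some $Q_A$. Define $P_A$ by removing from $\overline P_A$ the preimages of those facets of $Q_A$ whose hyperplane separates $Q_A$ from $\theta^\circ$. Choose affine coordinates $(\alpha,\beta,\gamma,w)$ on $P_A$, with $w\in\R^{m^2-m}$, in which the measure is $d\alpha\,d\beta\,d\gamma\,dw$. The fibre $P_A(\alpha,\beta,\gamma)$ is measured with $dw$, and its volume does not depend on the choice of $w$.

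Now fix a decomposition of the surface into $\nu$ pairs of pants along $\nu'=3g+p-3$ inner curves, and order the three boundary circles of each pair of pants. For $\bA=(A_1,\dots,A_\nu)\in\cA^\nu$, let $P_\bA(\theta^1,\dots,\theta^p)$ be the set of points of $P_{A_1}\times\dots\times P_{A_\nu}$ whose boundary values agree on the two sides of each inner curve and equal $\theta^j$ on the $j$-th boundary component. It is a convex polytope, with some faces removed, in $\R^{\nu(m^2-m)+\nu'm}$. The dimension of this space is half that of the moduli space. We shall see that $Q_A\subset\cC^3$, so that
\begin{equation}\label{eq:fubini}
\Vol\left[P_\bA(\theta^1,\dots,\theta^p)\right]=\int_{\cC^{\nu'}}\prod_{v=1}^\nu\Vol\left[P_{A_v}(\alpha^v,\beta^v,\gamma^v)\right],
\end{equation}
where $\alpha^v,\beta^v,\gamma^v$ are the values on the boundary of the $v$-th pair of pants and the integral is over the values on the inner curves.

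\subsection{The volume formula}

\begin{theorem}[Volume formula in types $B$ and $C$]\label{th:main}
Let $G$ be $\Sp(m)$ or $\Spin(2m+1)$ with $m\geqslant 2$, and let $2g+p-2\geqslant1$. For all $\theta^1,\dots,\theta^p\in\cC$ and every parity $\eta$,
$$Z^\eta_{g,p}(\theta^1,\dots,\theta^p)=\frac{2^{1-e}\,c_G^{\,\nu}}{(2\pi)^{m\nu'}}\sum_{\substack{\bA\in\cA^\nu\\ \eta(A_1)+\dots+\eta(A_\nu)=\eta}}\Vol\left[P_\bA(\theta^1,\dots,\theta^p)\right],$$
where $c_G=2^{m^2+(4-e)m}\pi^m$.
\end{theorem}

Summing over the two parities gives the formula for $\mathrm{SO}(2m+1)$. Volumes are multiplicative under products of groups, so Theorem \ref{th:main} and \cite{FGLT} together cover every compact simply connected group whose simple factors have type $A$, $B$ or $C$.

\begin{remark}[Rank one]
The definitions also make sense for $\Sp(1)=\mathrm{SU}(2)$. There, $h(12)=h(34)=0$, $h(23)=h(14)=t$ and $h(13)=h(24)=\max(0,t)$. For $S=\{1\}$, which corresponds to $\alpha+\beta\leqslant\pi$, one finds $\gamma=\alpha+\beta-2t$. Condition (A1) excludes the cells with $t<0$. For $t>0$, condition \eqref{eq:lip} reads $t\leqslant\min(\alpha,\beta)$. We recover the triangle inequalities $|\alpha-\beta|\leqslant\gamma\leqslant\alpha+\beta$.
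\end{remark}

\subsection{Two consequences}

The first one answers the question of \cite{FT} for our groups.

\begin{corollary}[Product of conjugacy classes]\label{cor:product}
Let $\alpha,\beta$ lie in the interior of $\cC$, and let $U,U'$ be independent and uniformly distributed on the classes of $\exp\alpha$ and $\exp\beta$. The class $(\gamma,\eta)$ of $UU'$ has density
$$2^{m^2+(3-e)m}\,\Pi(\rho)\,\frac{A_\rho(\gamma)}{A_\rho(\alpha)A_\rho(\beta)}\sum_{A\in\cA,\ \eta(A)=\eta}\Vol\left[P_A(\alpha,\beta,\gamma)\right]$$
with respect to the Lebesgue measure in $\gamma$ and the counting measure in $\eta$.
\end{corollary}

At a singular class, $Z^\eta_{g,p}$ vanishes because the dimension of the moduli space drops. The relevant quantity is then the character series $\widetilde Z^\eta_{g,p}=Z^\eta_{g,p}/\prod_jA_\rho(\theta^j)$.

\begin{corollary}[Singular classes]\label{cor:singular}
Let $\theta\in\cC^p$ be arbitrary, let $\theta'$ be interior to $\cC^p$, and set $\theta_\varepsilon=\theta+\varepsilon(\theta'-\theta)$. Suppose that $\widetilde Z^\eta_{g,p}(\theta_\varepsilon)$ stays bounded as $\varepsilon\to0^+$, which is always the case if $g\geqslant2$. Then it converges to an explicit positive constant times a finite sum of volumes of polytopes, described in Section \ref{sec:corollaries}.
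\end{corollary}

\subsection*{Organisation of the paper}
Section \ref{sec:steps} constructs the exchange maps for periodic difference operators, together with their symmetries and their tropicalization. Section \ref{sec:sphere} treats the three-holed sphere: we count integral profiles exactly in Proposition \ref{prop:count}, and then pass to the limit. Theorem \ref{th:main} is proved in Section \ref{sec:gluing}, and its corollaries in Section \ref{sec:corollaries}.

\section{Periodic difference operators and exchange maps}\label{sec:steps}

Up to Section \ref{subsec:exchange}, the letters $x,y$ denote multiplicative versions of the sequences above.

\subsection{Steps and words}

A \emph{configuration} of level $\kappa>0$ is a sequence $y$ of positive numbers with $y_{i+N}=\kappa y_i$, considered up to a common factor. The corresponding capital letter $Y$ denotes the matrix $\operatorname{diag}(y_i)$. Let $(Tf)_i=f_{i+1}$. An \emph{operator} is a $\Z\times\Z$ matrix which commutes with $T^N$ and has finitely many non-zero diagonals. The diagonal of index $j$ consists of the entries $(i,i+j)$.

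Suppose that the lowest and highest diagonals of an operator have indices $s$ and $s+r$ and contain no zero. Then the operator is surjective on sequences, and its kernel has dimension $r$. By Euclidean division, it divides on the right every operator which vanishes on this kernel.

\begin{definition}[Step]
Let $1\leqslant r\leqslant N-1$, $s\in\Z/N\Z$ and $t>0$. A \emph{step} of \emph{type} $(r,s,t)$ with \emph{target} $y$ is a sequence $(v_i)_{i\in\Z}$ in $\R^r$, up to change of basis, such that $v_{i+N}=(-1)^{r-1}t\,v_i$ and
$$\Delta(I)=\det(v_{i_1},\dots,v_{i_r})>0\quad\text{for all } I=\{i_1<\dots<i_r\}\text{ with } i_r<i_1+N.$$
We call $r$ its rank and $s$ its offset. Its \emph{source} $x$ and its operator $D$ are given by
\begin{equation}\label{eq:step}
x_{i-s}=y_{i+r}\frac{\Delta([i,i+r-1])}{\Delta([i+1,i+r])},\qquad (Df)_{i-s}=\sum_{j=0}^r(-1)^j\frac{\Delta([i,i+r]\setminus\{i+j\})}{\Delta([i+1,i+r])}f_{i+j}.
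\end{equation}
\end{definition}

The operator $D$ is defined up to a power of $T^N$, which we ignore. By Cramer's rule, its kernel is the space $V$ spanned by the coordinate sequences of $v$. The lowest diagonal of $D$ equals $1$, and the highest diagonal of $X^{-1}DY$ is constant. For $\widehat D=X^{-1/2}DY^{1/2}$, this gives:
\begin{equation}\label{eq:extreme}
\widehat D_{ij}\propto\sqrt{y_j/x_i}\ \text{ on the lowest diagonal},\qquad \widehat D_{ij}\propto\sqrt{x_i/y_j}\ \text{ on the highest one}.
\end{equation}
Given $y$, $s$ and the kernel, \eqref{eq:extreme} determines $x$, and determines $\widehat D$ up to a scalar. The kernel $\widehat V=Y^{-1/2}V$ of $\widehat D$ has Pl\"ucker coordinates $\widehat\Delta(I)=\Delta(I)\prod_{i\in I}y_i^{-1/2}$. The \emph{potential} of the step is
\begin{equation}\label{eq:W}
W=\sum_{i=1}^N\sqrt{\frac{y_i}{y_{i+1}}}\left(\frac{\widehat\Delta(\{i\}\cup[i+2,i+r])}{\widehat\Delta([i+1,i+r])}+\frac{\widehat\Delta([i-r+1,i-1]\cup\{i+1\})}{\widehat\Delta([i-r+1,i])}\right).
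\end{equation}
No square root remains when $W$ is written in terms of $\Delta$.

A \emph{word} is a finite sequence of steps in which the target of each step is the source of the next. Its potential is the sum of the potentials of its steps. Two words are \emph{equivalent} if they have the same initial and final configurations, the same multiset of types, and the same product of operators.

\begin{lemma}\label{lem:equiv}
Equivalent words have the same potential. If their types come in the same order and the parameters $t$ are pairwise distinct, they are equal.
\end{lemma}

\begin{proof}
The first terms in \eqref{eq:W} add up to minus the sum, over a period, of the second lowest diagonal of $D$. The second terms add up to the same quantity for the second highest diagonal of $X^{-1}DY$, once its highest diagonal is normalized to $1$. Both sums are additive under products, which proves the first claim.

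On the kernel of a step, $T^N$ acts by the scalar $(-1)^{r-1}t$. If these scalars are distinct, the kernel of the last step is an eigenspace of $T^N$ in the kernel of the product. This determines the last step. We cancel it and conclude by induction.
\end{proof}

We use two known facts on the positive Grassmannian, for the minors $\Delta(I)$ with $I\subset[1,N]$.
\begin{itemize}
\item[(G1)] There is a family of $r(N-r)+1$ minors, called a cluster, which take arbitrary positive values, and from which every minor is obtained by successive use of the relations $\Delta(Ji_1i_3)\Delta(Ji_2i_4)=\Delta(Ji_1i_2)\Delta(Ji_3i_4)+\Delta(Ji_1i_4)\Delta(Ji_2i_3)$, solved for a factor on the left \cite{Sco,OPS}.
\item[(G2)] Let $v_i^*$ be the linear form equal to $1$ on $v_i$ and to $0$ on $v_{i+1},\dots,v_{i+r-1}$. Each maximal minor of the \emph{twist} $(v_1^*,\dots,v_N^*)$ is a non-zero Laurent polynomial in a cluster, with non-negative coefficients \cite{MaS,MuS}.
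\end{itemize}
For fixed ranks and offsets, words are thus freely parametrized by $\kappa$, the ratios $y_{i+1}/y_i$ ($1\leqslant i<N$) of the final configuration, and the parameter $t$ and the cluster ratios of each step. A map between spaces of words is \emph{positive} if it is given by subtraction-free rational expressions in these coordinates.

\subsection{Three symmetries}

Set $\bar y_i=1/y_{e-i}$, $(\Phi f)_i=f_{e-i}$ and $(\Theta f)_i=(-1)^if_i$.

\begin{lemma}\label{lem:sym}
There are positive involutions $\sigma,\tau,\iota$ which preserve the potential and act as follows on a step of type $(r,s,t)$ from $x$ to $y$:
\begin{enumerate}
\item $\sigma$ gives a step of type $(N-r,s+r,\kappa/t)$ from $x$ to $y$, with $\widehat\Delta^\sigma(J)\propto\widehat\Delta([1,N]\setminus J)$;
\item $\tau$ gives a step of type $(r,-s-r,\kappa/t)$ from $\bar x$ to $\bar y$, with $\widehat\Delta^\tau(J)\propto\widehat\Delta(e-J)$;
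\item $\iota$ gives a step of type $(r,s,t)$ from $\bar y$ to $\bar x$.
\end{enumerate}
The maps $\sigma$ and $\tau$ commute. When applied to each step of a word, the order being reversed in the case of $\iota$, all three maps preserve equivalence.
\end{lemma}

\begin{proof}
(1) On $\widehat V$, the operator $T^N$ acts by $\mu=(-1)^{r-1}t/\sqrt\kappa$. Hence $1-\mu^{-1}T^N=D^\vee\widehat D$ for some operator $D^\vee$, the Gale dual of \cite{MOST}. This product is central and $\widehat D$ is surjective, so it also equals $\widehat DD^\vee$. Put $\widehat D^\sigma=\Theta(D^\vee)^\top\Theta$. Up to constants, the extreme diagonals of $D^\vee$ are the reciprocals of those of $\widehat D$, and transposition exchanges lowest and highest. Therefore $\widehat D^\sigma$ satisfies \eqref{eq:extreme} with the same $x$ and $y$.

Let $\widehat V^\perp$ be the annihilator of $\widehat V$ among the sequences on which $T^N$ acts by $\mu^{-1}$, for the pairing given by summation over a period. It is the image of these sequences under $\widehat D^\top$, so $(D^\vee)^\top$ vanishes on it. By dimension, $\ker\widehat D^\sigma=\Theta\widehat V^\perp$. In any window of $N$ consecutive indices, the Pl\"ucker coordinates of this space are proportional to the complementary coordinates of $\widehat V$. This gives the announced step. Moreover, $\widehat D^\sigma$ is the inverse of $\Theta\widehat D^\top\Theta$, up to a scalar and a central factor determined by $\kappa$ and the type. Hence $\sigma$ preserves equivalence.

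(2) Take $\widehat D^\tau=\Phi\widehat D\Phi$. It satisfies \eqref{eq:extreme} for $\bar x,\bar y$, and its kernel is $\Phi\widehat V$.

In terms of $\Delta$, the maps $\sigma$ and $\tau$ are monomial, hence positive. They commute, and each of them exchanges the two families of terms in \eqref{eq:W}.

(3) Take $D^\iota=\Phi D^\top\Phi$. It satisfies \eqref{eq:extreme} for $\bar y,\bar x$. To find its kernel, we may assume that $s=0$. Fix $w\in\R^r$, and let $z^{(i)}$ be the row of coordinates of $w$ in the basis $v_i,\dots,v_{i+r-1}$, extended by zeros. Then $z^{(i)}-z^{(i+1)}$ is $v_i^*(w)$ times the $i$-th row of $D$. Summing over $i$ gives $\sum_iv_i^*(w)D_{ij}=0$ for all $j$. Thus $D^\iota$ is the operator of the step $(v^*_{e-i})_i$, and $\iota$ is positive by (G2). It preserves $W$, by the description of $W$ in the proof of Lemma \ref{lem:equiv}.

The formulas for $\widehat D^\tau$ and $D^\iota$ show that $\tau$ and $\iota$ preserve equivalence.
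\end{proof}

\subsection{Exchange maps}\label{subsec:exchange}

\begin{proposition}[Exchange maps]\label{prop:exchange}
Consider words in which all steps but at most one have rank $1$ or $N-1$. For each permutation, there is a positive bijection sending a word to an equivalent word whose types are permuted accordingly. These \emph{exchange maps} are compatible with the composition of permutations and commute with $\sigma$ and $\tau$.
\end{proposition}

\begin{proof}
By the uniqueness in Lemma \ref{lem:equiv} and by continuity, it is enough to construct a positive map exchanging two consecutive steps $D_1,D_2$. Using $\iota$ and $\sigma$, we may assume that $D_2$ has rank $1$. After relabelling the configurations, we may assume that both offsets vanish. Then $(D_2f)_i=f_i-\lambda_if_{i+1}$, with $\lambda_i>0$ and $\lambda_1\cdots\lambda_N=1/t_2$.

Let $v$ define $D_1$, of rank $r$, and let $\mu=(-1)^{r-1}t_1$. If $\mu\neq t_2$, there is a unique sequence $v'$ with $v'_{i+N}=\mu v'_i$ and $D_2v'=v$. For $i_1<\dots<i_r<i_{r+1}=i_1+N$, we have
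$$v'_{i_l}-\lambda_{i_l}\cdots\lambda_{i_{l+1}-1}v'_{i_{l+1}}=\sum_{i_l\leqslant j<i_{l+1}}\lambda_{i_l}\cdots\lambda_{j-1}v_j\qquad(1\leqslant l\leqslant r).$$
Taking the determinant of these $r$ vectors yields
\begin{equation}\label{eq:exchange}
(1-\mu/t_2)\,\Delta'(I)=\sum_{i_l\leqslant j_l<i_{l+1}}\Delta(\{j_1,\dots,j_r\})\prod_{l=1}^r\lambda_{i_l}\cdots\lambda_{j_l-1}.
\end{equation}
The factor on the left is removed by a change of basis. Hence $v'$ defines a step $D_1'$, of the same type as $D_1$ and with the target of $D_2$, which depends positively on the data.

The product $D_1D_2$ vanishes on $\ker D_1'$, so $D_1D_2=D_2'D_1'$ for some operator $D_2'$. Comparing extreme diagonals shows that $D_2'$ is a step of rank $1$ from the source of $D_1$ to that of $D'_1$. Its parameter is $t_2$, because the product of the highest diagonal of a step over a period is $t^{-r}$. The case $\mu=t_2$ follows by continuity.
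\end{proof}

We need one more explicit case. Any representatives $x,y$ of two configurations define a step $D(x,y)$ of rank $1$ and offset $0$, with $\lambda_i=x_i/y_{i+1}$. We claim that $\big(D(x,y),\sigma D(y,z)\big)$ is exchanged with $\big(\sigma D(x,w),D(w,z)\big)$, where
\begin{equation}\label{eq:toggle}
w_iy_i=\frac{x_{i-1}+z_i}{x_i^{-1}+z_{i+1}^{-1}}.
\end{equation}
Indeed, the product of \eqref{eq:toggle} over a period shows that the parameters are exchanged. The equality of the products amounts to
$$\Theta\widehat D(x,w)^\top\Theta\,\widehat D(x,y)=\widehat D(w,z)\,\Theta\widehat D(y,z)^\top\Theta.$$
The off-diagonal entries of these tridiagonal matrices agree for every $w$. Multiplied by $\sqrt{w_iy_i}$, the diagonal entries are $w_iy_i/x_i-x_{i-1}$ and $z_i-w_iy_i/z_{i+1}$, which agree by \eqref{eq:toggle}.

\subsection{Tropical steps}

We now replace $(+,\times)$ by $(\max,+)$ and take integer points. A tropical configuration is an integer sequence with $y_{i+N}=y_i+k$, up to an additive constant. In a tropical step, $t$ is an integer and $\Delta$ becomes an integer-valued function $u$, defined up to an additive constant, which satisfies the relations \eqref{eq:three} and increases by $t$ when an index increases by $N$. By (G1), these functions are exactly those obtained from arbitrary integer values on a cluster; see also \cite{SW}.

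Positive maps induce maps on tropical words, and identities between their compositions remain true. A tropical word is \emph{allowed} if its tropical potential is at most $0$, that is, if each of its steps is allowed. The maps $\sigma,\tau,\iota$ and the exchange maps are therefore bijections between sets of allowed words.

\begin{lemma}\label{lem:lip}
A tropical step is allowed if and only if
$$0\leqslant u(J\cup\{i+1\})-u(J\cup\{i\})\leqslant y_{i+1}-y_i$$
for all $i$ and all $(r-1)$-element sets $J\subset[i+2,i+N-1]$. In this case its source and its target are non-decreasing.
\end{lemma}

\begin{proof}
Denote the middle term by $\delta(J)$. The relation \eqref{eq:three} for $i<i+1<j<j'$ gives $\delta(J'j)\leqslant\delta(J'j')$. Hence $\delta$ is minimal at $[i+2,i+r]$ and maximal at $[i+N-r+1,i+N-1]$. The two terms of index $i$ in \eqref{eq:W} thus tropicalize to $-\min\delta$ and $\max\delta-(y_{i+1}-y_i)$. This proves the equivalence, and shows that the target is non-decreasing. For the source, apply $\iota$.
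\end{proof}

We view a non-decreasing configuration $x$ as $N$ particles on a circle with $k+N$ sites, particle $i$ being at $x_i+i$. A \emph{block} is a maximal run of occupied sites, and a \emph{gap} is a maximal run of vacant sites.

By Lemma \ref{lem:lip}, the tropical step $D(x,y)$ is allowed if and only if $y_i\leqslant x_i\leqslant y_{i+1}$ for all $i$. Its parameter is $t=\sum_{i=1}^N(y_{i+1}-x_i)$. Hence an allowed step of type $(1,0,k-1)$ moves one particle $j\in\Z/N\Z$ of the source to a vacant site immediately on its left. We denote it by $\hL_j$. Similarly, an allowed step of type $(1,-1,1)$ moves one particle $j$ to the right, and is denoted by $\hR_j$. Their images under $\sigma$ perform the same moves and are denoted by $\hL'_j$ and $\hR'_j$. We call these four kinds of steps \emph{hops}. The map $\tau$ exchanges $\hL_j$ with $\hR_{e-j}$, and $\hL'_j$ with $\hR'_{e-j}$. Words are read from left to right.

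\begin{lemma}[Exchange of hops]\label{lem:hops}
The exchange of two consecutive hops is given by the following rules.
\begin{enumerate}
\item A left hop and a right hop of distinct particles commute.
\item If $i\neq j$ and particle $j$ can hop first, then $\hL_i\hL'_j\to\hL'_j\hL_i$. Otherwise $\hL_i\hL'_j\to\hL'_i\hL_j$. The same holds for $\hR$ and $\hR'$.
\item $\hL_j\hR'_j\to\hR'_{j-1}\hL_{j-1}$ and $\hL'_j\hR_j\to\hR_{j-1}\hL'_{j-1}$.
\item Suppose that the initial configuration has at least two blocks, and let $[j,j^+]$ be the set of particles of the block starting with $j$. Then $\hL_j\hR_j\to\hR_{j^+}\hL_{j^+}$ and $\hL'_j\hR'_j\to\hR'_{j^+}\hL'_{j^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and in the second case of (2), only one word of the exchanged types has the required endpoints. In the other cases, $\sigma$ and $\tau$ reduce us to the first formula of each rule. Kronecker symbols are taken modulo $N$.

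The tropical form of \eqref{eq:toggle} is $w_l+y_l=\max(x_{l-1},z_l)+\min(x_l,z_{l+1})$. It reflects each $y_l$ in the interval of its allowed values. In the first case of (2), these intervals are $\{x_l-1,x_l\}$ for $l\in\{i,j\}$ and are points otherwise, which gives the rule.

In (3) and (4), relabel the final configuration so that the right hop comes from a rank one step of offset $0$. Then $y_l=x_l-\delta_{lj}$ and $z_{l+1}=x_l$, and the new middle configuration, with its original labels, is $(w_{l+1})_l$. For (3), the formula above gives $w_{l+1}=x_l+\delta_{l,j-1}$.

For (4), we use \eqref{eq:exchange} with $r=1$, $u(l+1)-u(l)=y_{l+1}-x_l$ and $\lambda_l=-\delta_{lj}$. Let $f$ be a sequence with increments
$$f(l+1)-f(l)=u(l+1)-u(l)+\lambda_l=x_{l+1}-x_l-\delta_{l+1,j}-\delta_{lj}.$$
Then $u'(l+1)=u(l+1)-f(l+1)+\max_{[l+1,l+N]}f$. If $j^+=j$, all increments of $f$ are non-negative. If $j^+>j$, the increment is $-1$ at $j$, zero between $j$ and $j^+$, positive at $j^+$, and non-negative elsewhere. Hence the maximum is $f(l+N)+1$ if $l\in[j+1,j^+]$ modulo $N$, and is $f(l+N)$ otherwise. Since $f(l+N)-f(l)$ is constant, we get $u'(l+1)=u(l)+\one_{l\in[j,j^+]}$ up to a constant. Finally,
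$$w_{l+1}=z_{l+2}-u'(l+2)+u'(l+1)=x_l+\delta_{l,j^+},$$
as claimed.
\end{proof}

\section{The three-holed sphere}\label{sec:sphere}

In this section $q>2N$ is a prime and $k=2q-N$. Let $\mathbb S=(\Z+e/2)\cap(0,q/2)$, a set with $(q-1)/2$ elements.

\subsection{Integral profiles as fixed points}

A \emph{main step} is an allowed tropical step of type $(n,0,k/2)$. Both $\sigma$ and $\tau$ change its offset into $n$ and preserve the rest of its type. On words with one distinguished step of rank $n$ and offset $0$, we define $\tilde\sigma$ and $\tilde\tau$ as follows: apply $\sigma$ or $\tau$, then shift by $n$ the labels of the source of this step and of all earlier configurations. This restores the offset $0$, and multiplies the product of the operators on the left by $T^n$. Hence $\tilde\sigma$ and $\tilde\tau$ preserve equivalence. They are commuting involutions, and by Lemma \ref{lem:equiv} they commute with the exchange maps.

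For a main step with target $y$, the function $h(J)=u(J)-\frac12\sum_{j\in J}y_j$ only depends on $J$ modulo $N$. The conditions of Lemma \ref{lem:lip} become \eqref{eq:lip}, and the source is given by \eqref{eq:x} up to a constant. If $y_{e-i}=-y_i$, then by Lemma \ref{lem:sym} the step is fixed by $\tilde\sigma$ and $\tilde\tau$ exactly when $h(J^c)=h(J)=h(e-J)$. Indeed, the additive constants which could appear in these identities vanish, because the two maps on $J$ are involutions.

In particular, for an $S$-integral profile of level $k$, the sequences $x$ and $y$ are non-decreasing. It follows that $a,b,c$ in \eqref{eq:abc} are $m$-element subsets of $\mathbb S$. Conversely, two such subsets $a,b$ determine $S$ and $y=y(a,b)$. The positions $\ell_i\in\Z/2q\Z$ of the particles of $y$ are
$$\pm2a_j\ \text{ and }\ \pm(q-2b_j),\qquad\text{together with $0$ and $q$ if $e=0$},$$
and the two families are distinguished by their parity. By \eqref{eq:xsym}, the subset $c$ determines $x=x(c)$. Let $F(a,b,c)$ be the number of integral profiles of level $k$ with shifted boundary $(a,b,c)$. We have shown that
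\begin{equation}\label{eq:F}
F(a,b,c)=\#\{\text{main steps from $x(c)$ to $y(a,b)$ fixed by $\tilde\sigma$ and $\tilde\tau$}\}.
\end{equation}

\begin{lemma}[Initial condition]\label{lem:vacuum}
Let $c^0=(j-e/2)_{1\leqslant j\leqslant m}$. Then $F(a,b,c^0)=\one_{a=b}$.
\end{lemma}

\begin{proof}
The involutions $\tilde\sigma,\tilde\tau$ preserve the set of all main steps from $x^0=x(c^0)$ to $y=y(a,b)$. It is therefore enough to show that this set has $\one_{a=b}$ elements. By $\iota$, we may count the main steps from $y$ to $x^0$ instead.

The only non-zero increments of $x^0$ are $x^0_{m+1}-x^0_m=x^0_{m+n+1}-x^0_{m+n}=t$, where $t=k/2$. Shift all labels by $m$, so that $x^0$ equals $0$ on $[1,n]$ and $t$ on $[n+1,N]$. By Lemma \ref{lem:lip}, a main step with target $x^0$ satisfies $u(J)=f(|J\cap[n+1,N]|)$ for $J\subset[1,N]$ and some function $f$. The relations \eqref{eq:three} with two indices in each half say that $f$ is concave, and the other relations are trivial. The remaining inequalities of Lemma \ref{lem:lip} say that $f_j=f(j)-f(j-1)$ lies between $0$ and $t$. Main steps with target $x^0$ thus correspond to sequences of integers $t\geqslant f_1\geqslant\dots\geqslant f_n\geqslant0$. By \eqref{eq:step}, the source is given on $[1,N]$ by
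$$(t-f_1,\dots,t-f_n,\ t+f_n,\dots,t+f_1).$$
Return to the original labels. There is at most one main step from $y$ to $x^0$. There is one exactly when $y_i+y_{2m+1-i}$ is independent of $i$ and $y_{m+1}-y_m$ is even. By \eqref{eq:sym}, the first condition means that $\ell_i+\ell_{2m+1-i}=q$ for all $i$. It implies the second one, since then $y_{m+1}-y_m=q-2\ell_m-1$. It says that the positions are invariant under $\ell\mapsto q-\ell$, that is, $a=b$.
\end{proof}

\subsection{The commutation relation}

For $m$-element subsets of $\mathbb S$, write $a'\sim a$ if $a'$ is obtained by changing one element of $a$ by $\pm1$. Define
$$(Hf)(a)=\sum_{a'\sim a}f(a')+\omega(a)f(a),\qquad \omega(a)=\begin{cases}-\one_{1/2\in a}&\text{if }e=1,\\ \one_{(q-1)/2\in a}&\text{if }e=0.\end{cases}$$
Subscripts indicate the variable on which $H$ acts.

\begin{proposition}\label{prop:commute}
We have $(H_a+H_b)F=2H_cF$.
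\end{proposition}

\begin{proof}
Fix $x=x(c)$ and $y=y(a,b)$. Both have at least two blocks. A \emph{path} is a word of four hops of kinds $\hL,\hL',\hR,\hR'$, in this order. Let $\Omega$ be the set of words from $x$ to $y$ made of a main step followed by a path, and let $\Omega'$ be the set of those made of a path followed by a main step.

The maps $\tilde\sigma$ and $\tilde\tau$ permute the four kinds of hops. Composing them with the exchange maps which restore the order gives commuting involutions $\bar\sigma,\bar\tau$ of $\Omega$ and of $\Omega'$. The exchange map $\Omega\to\Omega'$ intertwines them, so the two sets have the same number of common fixed points. Restoring the order only involves the hops. Hence a word is fixed if and only if both its main step and its path are fixed. We now count these words.

\smallskip
\emph{Fixed points in $\Omega$.} The path goes from a configuration $y'$ to $y$, and $y'_i+y'_{e-i}$ must be constant. Since $y'$ and $y$ have the same sum over a period, this constant is $0$. Thus the positions of $y'$ are invariant under $\ell\mapsto-\ell$.

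By Lemma \ref{lem:hops}(2), the path is fixed by $\bar\sigma$ if and only if, in each of its two halves, the hops can be performed in only one order. For the left hops, this means that one particle hops twice, or that two adjacent particles hop in turn. In both cases an occupied site $\ell$ is replaced by a vacant site $\ell-2$, and each such replacement arises in exactly one way. Likewise, the right hops replace a site $\ell'$ by $\ell'+2$.

Suppose that $y'\neq y$, that is, $\ell'\neq\ell-2$. Then the sets $\{\ell,\ell'\}$ and $\{\ell-2,\ell'+2\}$ must both be symmetric. This rules out $\{\ell,\ell'\}=\{0,q\}$, so $\ell'=-\ell$. Hence one symmetric pair of occupied sites moves by two, avoiding $0$ and $q$. In other words, $y'=y(a',b)$ with $a'\sim a$, or $y'=y(a,b')$ with $b'\sim b$. For each such $y'$ there is exactly one $\bar\sigma$-fixed path. It is also fixed by $\bar\tau$, since the two involutions commute.

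Suppose that $y'=y$. The $\bar\sigma$-fixed paths correspond to the gaps and the blocks of length at least $2$. For such a gap between the particles $i$ and $i+1$, Lemma \ref{lem:hops} gives
$$\hL_{i+1}\hL'_{i+1}\hR_{i+1}\hR'_{i+1}\to\hL_{i+1}\hR_i\hL'_i\hR'_{i+1}\to\hR_i\hL_{i+1}\hR'_{i+1}\hL'_i\to\hR_i\hR'_i\hL_i\hL'_i.$$
For a block $[i,j]$ with $j>i$, it gives
$$\hL_i\hL'_{i+1}\hR_{i+1}\hR'_i\to\hL_i\hR_i\hL'_i\hR'_i\to\hR_j\hL_j\hR'_j\hL'_j\to\hR_j\hR'_{j-1}\hL_{j-1}\hL'_j.$$
In both cases, the result is the image under $\tau$ of the path attached to the mirror image of the run. The path is therefore fixed by $\bar\tau$ if and only if the run is symmetric, that is, contains the site $0$ or the site $q$. Such a run has length at least $2$ when the site $1$, respectively $q-1$, belongs to it. The sites $0$ and $q$ are vacant if $e=1$ and occupied if $e=0$. So the number of fixed paths is $2e+\omega(a)+\omega(b)$.

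By \eqref{eq:F}, the set $\Omega$ has $\big((H_a+H_b+2e)F\big)(a,b,c)$ fixed points.

\smallskip
\emph{Fixed points in $\Omega'$.} On the path, $\tilde\sigma$ now shifts the labels by $n$, and $\tilde\tau$ sends the label $i$ to $\bar\imath=e-n-i$. In a $\bar\sigma$-fixed path, the pair of particles hopping to the left is stable under the shift by $n$, and so is the pair hopping to the right. By Lemma \ref{lem:hops}(2), the $\bar\sigma$-fixed paths are then exactly the paths
$$\hL_i\hL'_{i+n}\hR_j\hR'_{j+n},\qquad i,j\in\Z/N\Z.$$
Such a path is fixed by $\bar\tau$ if and only if moving its right hops to the front gives $\hR_{\bar\imath}\hR'_{\bar\imath+n}\hL_{\bar\jmath}\hL'_{\bar\jmath+n}$. There are three cases.
\begin{itemize}
\item If $j\notin\{i,i+n\}$, the left and right hops commute, and the condition is $j=\bar\imath$. The path then ends at $x(c')$ for some $c'\sim c$. Each $c'\sim c$ is reached by two paths, because $i$ can be replaced by $i+n$.
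\item If $j=i+n$, rules (1) and (3) give $\hR_{i+n-1}\hR'_{i-1}\hL_{i-1}\hL'_{i+n-1}$. The condition is $\bar\imath=i+n-1$, that is, $2i\equiv e+1$ modulo $N$. It has no solution if $e=0$. If $e=1$, the solutions are $i=1$ and $i=n+1$, and the corresponding paths exist exactly when $1/2\notin c$.
\item If $j=i$, rules (1) and (4) give $\hR_{i^+}\hR'_{i^++n}\hL_{i^+}\hL'_{i^++n}$. The condition is $\bar\imath=i^+$, which says that the block $[i,i^+]$ is stable under $l\mapsto\bar l$. On the positions $x_l+l-e/2$, this map is the reflection fixing $\pm q/2$. If $e=1$, these two points are vacant sites, and no block is stable. If $e=0$, two blocks are stable when $(q-1)/2\in c$, and none otherwise.
\end{itemize}
The last two cases give $2e+2\omega(c)$ paths ending at $x$. Hence $\Omega'$ has $\big((2H_c+2e)F\big)(a,b,c)$ fixed points, and the proposition follows.
\end{proof}

\subsection{Counting integral profiles}

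Write $A_\xi[a]=A_\xi(2\pi a/q)$ and $\Xi^q=\{\xi\in\Xi\mid\xi_m<q/2\}$.

\begin{proposition}[Exact count]\label{prop:count}
For all $m$-element subsets $a,b,c$ of $\mathbb S$,
$$F(a,b,c)=q^{-m}\sum_{\xi\in\Xi^q}\frac{A_\xi[a]A_\xi[b]A_\xi[c]}{A_\xi[c^0]}.$$
\end{proposition}

\begin{proof}
Let $z\in\Z+(1-e)/2$ with $0<z<q/2$, and let $\varphi_z(s)=2\sin(2\pi zs/q)$. If $e=1$, then $\varphi_z(-1/2)=-\varphi_z(1/2)$ and $\varphi_z(q/2)=0$. If $e=0$, then $\varphi_z(0)=0$ and $\varphi_z(\frac{q+1}2)=\varphi_z(\frac{q-1}2)$. So the $\varphi_z$ are eigenfunctions of the one-particle version of $H$, with distinct eigenvalues $2\cos(2\pi z/q)$. They form an orthogonal basis of $\R^{\mathbb S}$, with squared norm $q$.

The operator $H$ is the action of this one-particle operator, as a derivation, on $\Lambda^m\R^{\mathbb S}$. Hence the functions $A_\xi[\cdot]$, $\xi\in\Xi^q$, form an orthogonal eigenbasis of $H$, with squared norm $q^m$ and eigenvalues $E(\xi)=\sum_j2\cos(2\pi\xi_j/q)$.

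Expand $F$ in the basis $A_\xi[a]A_{\xi'}[b]A_{\xi''}[c]$. By Proposition \ref{prop:commute}, only triples with $E(\xi)+E(\xi')=2E(\xi'')$ occur. Up to a common sign, the numbers $\cos(2\pi z/q)$ are the numbers $\cos(2\pi j/q)$ with $1\leqslant j\leqslant(q-1)/2$. These are linearly independent over $\mathbb Q$, because $q$ is prime. The indicator functions of the three sets therefore satisfy $\one_\xi+\one_{\xi'}=2\cdot\one_{\xi''}$, which forces $\xi=\xi'=\xi''$.

Thus $F=\sum_\xi f_\xi\,A_\xi[a]A_\xi[b]A_\xi[c]$ for some numbers $f_\xi$. Lemma \ref{lem:vacuum} gives $f_\xi A_\xi[c^0]=q^{-m}$.
\end{proof}

\subsection{Volume of flat connections}

\begin{theorem}[Three-holed sphere]\label{th:sphere}
For all $(\alpha,\beta,\gamma)\in\cC^3$ and every parity $\eta$,
$$Z^\eta_{0,3}(\alpha,\beta,\gamma)=2^{1-e}c_G\sum_{A\in\cA,\ \eta(A)=\eta}\Vol\left[P_A(\alpha,\beta,\gamma)\right].$$
\end{theorem}

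\begin{proof}
Let $\mu_q$ be the measure on $\cC^3$ with mass $q^{-d}F(a,b,c)$ at $\frac{2\pi}q(a,b,c)$, and let $\mu_q^\eta$ be its restriction to the triples of parity $\eta$. We compute the limit of $\mu^\eta_q$ in two ways. Convergence is understood against continuous functions with compact support in the interior of $\cC^3$.

\smallskip
\emph{Step 1: the series.} By the Weyl denominator formula, for fixed $\xi\in\Xi_0\cup\Xi_{1/2}$,
$$A_\xi[c^0]=A_{c^0}(2\pi\xi/q)\sim2^{(1-e)m}(2\pi/q)^{m^2}\Pi(\xi)\qquad(q\to\infty).$$
Let $f=A_\xi\otimes A_{\xi'}\otimes A_{\xi''}$ with $\xi,\xi',\xi''\in\Xi$. For large $q$, Proposition \ref{prop:count} gives
\begin{equation}\label{eq:moment}
\int f\,d\mu_q=\one_{\xi=\xi'=\xi''}\,\frac{q^{2m-d}}{A_\xi[c^0]}.
\end{equation}
By \eqref{eq:orth}, this tends to $c_1\int fS_{0,3}^{(1-e)/2}$, where $c_1=2^{-(1-e)m}(2\pi)^{-m^2-3m}$. The quotients $A_\xi/A_\rho$ with $\xi\in\Xi$ span the symmetric polynomials in the $\cos\theta_j$, which are dense in the continuous functions on $\cC$. The measures $A_\rho^{\otimes3}\mu_q$ are positive and have bounded mass. Therefore $\mu_q\to c_1S_{0,3}^{(1-e)/2}$.

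For $e=0$ we also need the signed measure $\mu_q^0-\mu_q^1$. For $\xi\in\Xi_0$ and large $q$, let $\xi^\dagger\in\Xi^q$ have entries $q/2-\xi_j$. Then $A_{\xi^\dagger}[a]=\pm(-1)^{\sum_ja_j}A_\xi[a]$, with a sign depending only on $m$. By the definition of the parity, it follows that \eqref{eq:moment} holds for $\mu_q^0-\mu_q^1$ and $\xi,\xi',\xi''\in\Xi_0$. Since $0\leqslant A_{(1,\dots,m)}\leqslant2^mA_\rho$ on $\cC$, the measures $A_{(1,\dots,m)}^{\otimes3}(\mu_q^0-\mu_q^1)$ have bounded total variation. The same density argument gives $\mu_q^0-\mu_q^1\to c_1S^0_{0,3}$. For both groups, we obtain
\begin{equation}\label{eq:limit1}
\mu_q^\eta\to2^{e-1}c_1\,Z^\eta_{0,3}\,d\alpha\,d\beta\,d\gamma.
\end{equation}

\emph{Step 2: the cells.} Consider any triple $(C,S,\eta)$. The $S$-integral points of parity $\eta$ in the span of $C$ form a coset of a lattice of full rank, unless there are none. The values of $q$ on this coset form an arithmetic progression. Let $M$ be a common multiple of the periods of all these progressions. By Dirichlet's theorem, we may let $q\to\infty$ along primes congruent to $1$ modulo $M$. For these $q$, only triples satisfying (A1) contribute, and their integral points at level $k$ are the points of $C$ in a coset of a fixed lattice.

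Rescale these points by $2\pi/k\sim\pi/q$. Their images under $\partial_S$ differ from $\frac{2\pi}q(a,b,c)$ by $O(1/q)$. They equidistribute in the slice $C\cap\{k=2\pi\}$, with density asymptotic to $(q/\pi)^{d_C}$ for the lattice-normalized measure, where $d_C$ is the dimension of the slice. In particular, $\partial_S$ maps the slice into $\cC^3$.

A slice which is mapped into the boundary of $\cC^3$ does not contribute to the limit. Consider any other slice. All contributions are non-negative, and the limit \eqref{eq:limit1} is finite and absolutely continuous. Hence $d_C\leqslant d$, and if $d_C=d$ then the image has dimension $3m$. Slices with $d_C<d$ are negligible. So only the triples of $\cA$ remain, and
\begin{equation}\label{eq:limit2}
\mu_q^\eta\to\pi^{-d}\sum_{\eta(A)=\eta}\Vol\left[\overline P_A(\alpha,\beta,\gamma)\right]d\alpha\,d\beta\,d\gamma.
\end{equation}
Since $\pi^{-d}/c_1=c_G$, comparing \eqref{eq:limit1} and \eqref{eq:limit2} proves the formula almost everywhere.

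\smallskip
\emph{Step 3: all boundary values.} The fibres of a linear map on a polytope vary continuously over its image. Hence $\Vol[\overline P_A(\cdot)]$ is continuous on $Q_A$, and it vanishes outside $Q_A$. As $Z^\eta_{0,3}$ is continuous, the formula holds at every interior point of $\cC^3$ lying on no facet hyperplane. For any $\theta\in\cC^3$, the point $\theta+\varepsilon(\theta^\circ-\theta)$ is of this kind for small $\varepsilon>0$. It belongs to $Q_A$ for all small $\varepsilon$ exactly when $\theta\in\partial_S(P_A)$. Letting $\varepsilon\to0$ proves the formula at $\theta$.
\end{proof}

\section{Proof of Theorem \ref{th:main}: gluing pairs of pants}\label{sec:gluing}

We keep the notation of \eqref{eq:fubini}. The series \eqref{eq:Z} can be multiplied and integrated term by term. By \eqref{eq:orth}, each inner curve forces the indices $\xi$ on its two sides to be equal, and contributes a factor $(2\pi)^m$. Since the surface is connected, for $\ast\in\{0,\frac12\}$,
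$$S^\ast_{g,p}(\theta^1,\dots,\theta^p)=(2\pi)^{-m\nu'}\int_{\cC^{\nu'}}\prod_{v=1}^\nu S^\ast_{0,3}(\alpha^v,\beta^v,\gamma^v).$$
For $e=0$, we combine this with the identity
$$\sum_{\eta_1+\dots+\eta_\nu=\eta}\ \prod_{v}\big(s_v+(-1)^{\eta_v}s'_v\big)=2^{\nu-1}\Big(\prod_vs_v+(-1)^\eta\prod_vs'_v\Big),$$
valid for all numbers $s_v,s_v'$. For both groups, we obtain
$$Z^\eta_{g,p}(\theta^1,\dots,\theta^p)=\frac{2^{(1-e)(1-\nu)}}{(2\pi)^{m\nu'}}\sum_{\eta_1+\dots+\eta_\nu=\eta}\ \int_{\cC^{\nu'}}\prod_{v=1}^\nu Z^{\eta_v}_{0,3}(\alpha^v,\beta^v,\gamma^v).$$
Theorem \ref{th:sphere} holds at every point of $\cC^3$. It can therefore be substituted in each factor, even when two boundary circles of a pair of pants are glued to each other. Together with \eqref{eq:fubini}, this proves Theorem \ref{th:main}.\qed

\section{Products of conjugacy classes and singular holonomies}\label{sec:corollaries}

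\begin{proof}[Proof of Corollary \ref{cor:product}]
For an irreducible character $\chi$, Schur's lemma gives $\mathbb E[\chi(UU')]=\chi(U)\chi(U')/\chi(1)$. All characters of $G$ are real. Hence the density of $UU'$ with respect to the Haar probability measure, at $\zeta^\eta\exp\gamma$, is
$$\sum_\chi\frac{\chi(\exp\alpha)\chi(\exp\beta)\chi(\zeta^\eta\exp\gamma)}{\chi(1)}=\frac{\Pi(\rho)\,Z^\eta_{0,3}(\alpha,\beta,\gamma)}{A_\rho(\alpha)A_\rho(\beta)A_\rho(\gamma)}.$$
By Weyl's integration formula, the image of the Haar measure is $2^{e-1}(2\pi)^{-m}A_\rho(\gamma)^2d\gamma$ for each $\eta$. It remains to apply Theorem \ref{th:sphere}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
Characters are bounded by their dimensions, so $|\widetilde Z^\eta_{g,p}|$ is at most a constant times $\sum_\xi\Pi(\xi)^{2-2g}$. This is finite if $g\geqslant2$.

In general, the Weyl denominator formula gives $\prod_jA_\rho(\theta^j_\varepsilon)\sim c_2\,\varepsilon^{j_0}$, with explicit $c_2>0$ and $j_0\geqslant0$. Let $d'=\nu(m^2-m)+\nu'm$. Consider a term $\bA$ of Theorem \ref{th:main} whose volume does not vanish identically for small $\varepsilon>0$. The closure $R$ of $\{(z,\varepsilon)\mid z\in P_\bA(\theta_\varepsilon),\ 0<\varepsilon\leqslant1\}$ is a polytope of dimension $d'+1$. Its face $R_\bA=R\cap\{\varepsilon=0\}$ has dimension $d'-j_\bA$ for some $j_\bA\geqslant0$. Take the tangent cone of $R$ along $R_\bA$, modulo the directions of $R_\bA$, and let $T_\bA$ be its slice at $\varepsilon=1$. This is a polytope of dimension $j_\bA$, and
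$$\Vol\left[P_\bA(\theta_\varepsilon)\right]=\varepsilon^{j_\bA}\Vol\left[R_\bA\times T_\bA\right]+O(\varepsilon^{j_\bA+1}),$$
where the product carries the measure induced by the Lebesgue measure of $\R^{d'}$. All terms of Theorem \ref{th:main} are non-negative, so the boundedness assumption forces $j_\bA\geqslant j_0$ for each of them. Therefore
$$\lim_{\varepsilon\to0^+}\widetilde Z^\eta_{g,p}(\theta_\varepsilon)=\frac{2^{1-e}c_G^{\,\nu}}{c_2(2\pi)^{m\nu'}}\sum_{\bA:\ j_\bA=j_0}\Vol\left[R_\bA\times T_\bA\right],$$
where the sum runs over the terms of total parity $\eta$ considered above.
\end{proof}

\end{document}
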